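# Finitely smooth times of a flow in dimension 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a flow of homeomorphisms of an interval which has a fixed point and whose maps at times $1,\alpha_1,\dots,\alpha_d$ are $C^k$, where $k>1$ is real. For every $r\in(1,k)$, we determine exactly the families $(\alpha_j)$ that force all maps of the flow to be $C^r$. They are the simultaneously Diophantine families of exponent $\sigma$, where
$$\frac1{k-r}=\frac1\sigma+\frac1{\max(1,k-1)}.$$
There is no $\varepsilon$-loss, even when $r$ is an integer. We also find the exact regularity of the generating vector field when $k>2$, and the exact arithmetic condition for the flow to be $C^1$ when $k<2$.

*Key words:* flows in dimension 1, Szekeres vector field, Diophantine condition, loss of derivatives.

## 1 Introduction

**Standing assumptions and vocabulary.** A *flow* is a continuous action $(f^t)_{t\in\mathbb R}$ of $\mathbb R$ on an interval $I$. All $f^t$ with $t\ne0$ have the same fixed points, and the flow is *non-free* if there is one. A flow on $\mathbb R_+$ is *contracting* if $f^1(x)<x$ for $x>0$. For non-integral $k$, the class $C^k$ is the usual local Hölder class.

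We fix $\alpha=(\alpha_1,\dots,\alpha_d)\in\mathbb R^d$ and set $\Gamma=\mathbb Z+\alpha_1\mathbb Z+\dots+\alpha_d\mathbb Z$. A *$(k,\alpha)$-flow* is a non-free flow such that $f^t$ is a $C^k$ diffeomorphism for all $t\in\Gamma$, or equivalently for $t=1,\alpha_1,\dots,\alpha_d$. We may and do assume $\alpha_j\in[0,1)$.

### 1.1 Motivation and results

By the theorems of Szekeres [Sz] and Kopell [Ko], a $C^2$ contraction of $\mathbb R_+$ is the time-1 map of a unique $C^1$ vector field, whose flow is its $C^1$ centralizer. Sergeraert [Se] showed that this field may fail to be $C^2$ even for a $C^\infty$ contraction. Eynard [Ey] showed that this can still happen when the flow has a smooth irrational time. The deciding factor is arithmetic. With $\|\cdot\|$ the distance to $\mathbb Z$, put
$$\varepsilon(q)=\max_j\|q\alpha_j\|,\qquad \Psi(Q)=\max_{1\le q\le Q}\frac1{\varepsilon(q)},$$
and write $\alpha\in\mathcal D(\sigma)$ if $\inf_{q\ge1}q^\sigma\varepsilon(q)>0$.

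**Theorem 1.1** (Eynard-Bontemps [EB]). *If $\alpha\in\mathcal D(\sigma)$ for some $\sigma$, every $(\infty,\alpha)$-flow is generated by a $C^\infty$ vector field. If the $\alpha_j$ are irrational and $\alpha$ lies in no $\mathcal D(\sigma)$, some contracting $(\infty,\alpha)$-flow contains maps which are not $C^2$.*

A remark at the end of [EB, §1.2] announces a finite version without proof. For $d=1$, $k\ge3$ and $\alpha\in\mathcal D(\sigma)$, a $C^1$ vector field whose times in $\Gamma$ are $C^k$ should be a $C^s$ pull-back of a $C^s$ field for all $s<k-\sigma$. Optimality is left there for future study. We know of no stronger statement in finite regularity.

We settle the question for non-free flows, for all $d\geq 1$ and $k>1$. The right exponent is larger than $k-\sigma$. For $\sigma>0$, define
$$r(k,\sigma)=\begin{cases}k-\dfrac{\sigma}{1+\sigma}&\text{if }1<k\le2,\\[2mm] 1+\dfrac{(k-1)^2}{k-1+\sigma}&\text{if }k\ge2,\end{cases}\qquad\quad \gamma(k,\sigma)=1+\frac{(k-1)(k-2)}{k-1+\sigma}\quad\text{if }k>2 .$$
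As $\sigma$ varies, $r(k,\sigma)$ takes each value of $(1,k)$ once, and $\gamma(k,\sigma)$ takes each value of $(1,k-1)$ once. In Theorems A and B, we write $r=r(k,\sigma)$ and $\gamma=\gamma(k,\sigma)$, and we assume $r>1$, which is automatic if $k\ge2$.

**Theorem A.** *If $\alpha\notin\mathcal D(\sigma)$, there is a contracting $(k,\alpha)$-flow, smooth on $(0,+\infty)$, whose time-$t$ map is not $C^r$ for almost every $t$. If $k>2$, it is generated by a $C^1$ vector field which is not $C^\gamma$.*

**Theorem B.** *Let $\alpha\in\mathcal D(\sigma)$ and let $(f^t)$ be a $(k,\alpha)$-flow. Then every $f^t$ is $C^r$, and the flow is $C^r$-conjugate to the flow of a $C^r$ vector field. If $k>2$, it is itself generated by a $C^\gamma$ vector field.*

So for every pair $1<r<k$, we have a necessary and sufficient condition on $\alpha$. Letting $k\to\infty$ in Theorem B gives back the first half of Theorem 1.1. For a single number of bounded type ($\sigma=1$) and $k>2$, the exponents are $r=k-1+1/k$ and $\gamma=k-2+2/k$.

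There remains the case $r=1$. For $k\ge2$, one irrational $\alpha_j$ is enough, by the Szekeres–Kopell theory (see also Proposition 2.2). Below $C^2$ that theory is not available, and a summability condition appears.

**Theorem C.** *Let $1<k<2$ and $\sigma_*=\frac{k-1}{2-k}$. If*
$$\sum_{i\ge0}2^{-i\sigma_*}\,\Psi(2^i)<\infty,\tag{S}$$
*then every $(k,\alpha)$-flow consists of $C^1$ diffeomorphisms and is $C^1$-conjugate to the flow of a $C^1$ vector field. If (S) fails, there is a contracting $(k,\alpha)$-flow whose time-$t$ map is not $C^1$ for almost every $t$.*

For almost every $\alpha$, condition (S) holds exactly when $k>1+\frac1{d+1}$. The same threshold occurs in the topological results of Deroin, Kleptsyn and Navas [DKN] on $\mathbb Z^{d+1}$-actions.

### 1.2 Relation with circle diffeomorphisms

Free flows, which we do not treat, correspond to commuting circle diffeomorphisms [He, Yo, FK]. For $d=1$ and $k>1+\sigma$, Katznelson and Ornstein [KO] linearize them in class $C^s$ for all $s<k-\sigma$. This is the exponent announced in [EB]. In the presence of a fixed point, for $k\ge2$, we get
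$$r=k-\sigma+\frac{\sigma^2}{k-1+\sigma},$$
with no relation required between $k$ and $\sigma$.

**"Liouville case".** We use Sergeraert's vector field with fast and slow regions, deformed by disjointly supported conjugations as in [EB], where that variant is credited to Bonatti. What is new is the balance of the parameters, the mechanism for $k<2$, and the superposition of many frequencies needed for Theorem C.

**"Diophantine case".** For $k>2$, the proof interpolates between two facts about $\log Df^t(x)$.

- It is $C^{k-1}$ *in $t$*, uniformly in $x$. This is where the fixed point helps. It is a form of Sergeraert's estimates [Se]; see the appendix of [EN] for related bounds in finite regularity.
- For $t\in\Gamma$, its $C^{k-1}$ norm *in $x$* grows at most linearly with the word length of $t$. This extends to all words a central estimate of [EB], itself adapted from [Yo].

A transference theorem replaces the continued fractions of [EB] and the Diophantine strings of [FK]. For $k\le2$, we combine the distortion arguments of Denjoy and Kopell with Hölder's inequality, which is also a tool in [DKN].

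Section 2 proves the positive statements and Section 3 constructs the examples. They can be read independently.

### 1.3 Formulae and notations

Throughout, $\kappa=k-1$, and $c_t=\log Df^t$ whenever $f^t$ is a $C^1$ diffeomorphism. The chain rule gives
$$c_{s+t}=c_s\circ f^t+c_t,\qquad\text{hence}\qquad c_s\circ f^t-c_s=c_t\circ f^s-c_t.\tag{Ch}$$
We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

Let $J$ be a compact interval and $\|\cdot\|_{0,J}$ the supremum norm. For $\rho=m+\theta$ with $m\in\mathbb N$ and $\theta\in(0,1]$, let $[F]_{\rho,J}$ be the $\theta$-Hölder constant of $D^mF$ on $J$. Set $\|F\|_{\rho,J}=\|F\|_{0,J}+[F]_{\rho,J}$. We use Hadamard's convexity inequality [Hö, Appendix]:
$$\|F\|_{\rho,J}\le C\,\|F\|_{0,J}^{1-\rho/\lambda}\,\|F\|_{\lambda,J}^{\rho/\lambda}\qquad(0\le\rho\le\lambda).\tag{H}$$
Here $C$ depends only on the exponents and on upper and lower bounds for $|J|$.

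**Lemma 1.2.** *Let $0<\rho<\lambda$ with $\rho\notin\mathbb N$, and let $\ell_i\in(0,1]$ satisfy $\sup\ell_{i+1}/\ell_i<1$. If $\|F_i\|_0\le C\ell_i^{\rho}$ and $\|F_i\|_\lambda\le C\ell_i^{\rho-\lambda}$, then $\|\sum F_i\|_\rho\le C'$.*

*Proof.* Let $m=\lfloor\rho\rfloor$ and $\rho'=\min(\lambda,m+1)$. By (H), the series converges in $C^m$ and
$$|D^mF_i(x)-D^mF_i(y)|\le C\min\big(\ell_i^{\rho-m},\ \ell_i^{\rho-\rho'}|x-y|^{\rho'-m}\big).$$
Sum these, using the first bound when $\ell_i\le|x-y|$ and the second otherwise. ∎

## 2 Proofs of Theorem B and of the first half of Theorem C

Here $(f^t)$ is a $(k,\alpha)$-flow and $\alpha\notin\mathbb Q^d$. For a compact interval $J\subset I$, we let $J_T=\bigcup_{|t|\le T}f^t(J)$. We also set $h_i=2^{-i}$.

### 2.1 Approximation by short words

For $\tau\in\Gamma$, let $|\tau|_\Gamma$ be the least number of *letters* $\pm1,\pm\alpha_j$ with sum $\tau$. If $|\tau|\le3$, the letters can be ordered so that all partial sums lie in $[-3,3]$. Indeed, as long as both signs are available, pick a letter whose sign is opposite to that of the current sum.

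**Lemma 2.1.** *Let $R=d+1$ and $N_i=\lceil3+2dR\,\Psi(R2^i)\rceil$. For every $t\in[-2,2]$ and $i\ge0$, there is $t_i\in\Gamma$ with $|t-t_i|\le h_i$ and $|t_i|_\Gamma\le N_i$.*

*Proof.* We use the transference theorem in the form given by [Ba]: the covering radius of a lattice in $\mathbb R^R$, times the length of the shortest nonzero vector of its dual, is at most $R$.

Let $Q=R2^i$ and $\Psi=\Psi(Q)$. Consider the lattice of vectors $(Q(n_0+n\cdot\alpha),\,n/\Psi)$ with $(n_0,n)\in\mathbb Z\times\mathbb Z^d$. Its dual consists of the vectors $(q/Q,\,\Psi(p-q\alpha))$ with $(q,p)\in\mathbb Z\times\mathbb Z^d$. By definition of $\Psi$, the nonzero ones have length at least 1. So some lattice point is within $R$ of $(Qt,0)$. It satisfies $|n_0+n\cdot\alpha-t|\le h_i$, $|n_j|\le R\Psi$ and $|n_0|\le3+dR\Psi$. ∎

If $\alpha\in\mathcal D(\sigma)$, then $N_i\le Ch_i^{-\sigma}$. If (S) holds, then $\sum N_ih_i^{\sigma_*}<\infty$. For $i\ge1$, the difference $t_i-t_{i-1}$ belongs to
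$$E_i=\{\tau\in\Gamma:\ |\tau|\le3h_i,\ |\tau|_\Gamma\le2N_i\}.$$

### 2.2 Control on the first derivative

Let $\nu=\min(\kappa,1)$. For $\tau\in\Gamma$, the function $c_\tau$ is locally $\nu$-Hölder.

**Proposition 2.2.** *Assume that $k\ge2$ or that (S) holds. Then every $f^t$ is a $C^1$ diffeomorphism, and $c_t(x)$ is continuous in $(t,x)$. Moreover, on every compact interval $J$,*
$$\|c_t\|_{0,J}\le C|t|^\beta\qquad(|t|\le2)$$
*in the following two cases:*

- *$k\ge2$, with $\beta=1$;*
- *$k<2$, $\alpha\in\mathcal D(\sigma)$ and $\beta:=\kappa-\sigma(1-\kappa)>0$.*

*Proof.* We first note that at a fixed point $p$,
$$c_\tau(p)=\tau\,c_1(p)\qquad(\tau\in\Gamma).\tag{1}$$
If other fixed points accumulate at $p$, both sides vanish. Otherwise $p$ is an endpoint of an orbit, so the additive function $\tau\mapsto c_\tau(p)$ is monotone, hence linear.

Fix $p$ and a compact interval $U_0$ which is a neighbourhood of $p$ in $I$. A smaller such interval $U$ will be chosen in Step 2. Until then, constants may depend on $U_0$ but not on $U$.

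Let $x\in U$ be a non-fixed point. In one direction of time, its orbit tends to a fixed point lying between $x$ and $p$. Reversing time if necessary, we assume that this is the positive direction. Then $\psi(s)=f^s(x)$ lies in $U$ for $s\ge0$. Put
$$u(s)=|\psi(s+1)-\psi(s)|,\qquad \omega_i(s)=h_i+h_i^\nu\sum_{j=0}^{N_i+5}u(s+j)^\nu .$$
We have $\sum_{j\ge0}u(s+j)\le|U_0|$. Since $c_{\pm1}$ is bounded on $U_0$, we also have $u(s)\asymp u(s')$ and $\omega_i(s)\asymp\omega_i(s')$ whenever $s,s'\ge0$ and $|s-s'|\le10$. We claim that
$$\sum_{i\ge i_0}\omega_i(s)\longrightarrow0\quad\text{as }i_0\to\infty,\text{ uniformly in }x\text{ and }s.\tag{2}$$
This is clear if $\nu=1$. If $\nu<1$, let $i(j)$ be the least $i\ge i_0$ with $N_i+5\ge j$. Exchanging the sums and applying Hölder's inequality with $\sigma_*=\nu/(1-\nu)$, we get
$$\sum_{i\ge i_0}h_i^\nu\sum_{j\le N_i+5}u(s+j)^\nu\le C\sum_ju(s+j)^\nu h_{i(j)}^\nu\le C|U_0|^\nu\Big(\sum_{i\ge i_0}(N_i+6)h_i^{\sigma_*}\Big)^{1-\nu}.$$
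This proves (2). In the two cases listed in the statement, Hölder's inequality also gives $\omega_i\le Ch_i^\beta$.

For $\Lambda\ge1$, consider the property
$$|\psi(s+h_i)-\psi(s)|\le\Lambda h_i\,u(s)\quad\text{for all }s\ge0.\tag{$P_i$}$$

**Step 1.** *If $(P_i)$ holds, then $|c_\tau(\psi(s))|\le C\Lambda\,\omega_i(s)$ for $\tau\in E_i$ and $s,s+\tau\ge0$.*

Suppose first that $s\ge6$. Let $\theta\in\Gamma$ satisfy $|\theta|\le3$ and $|\theta|_\Gamma\le2N_i$. Let $s_1,s_2\in[s-3,s+3]$ satisfy $|s_1-s_2|\le3h_i$. Order the letters of $\theta$ as in §2.1, and apply (Ch) and $(P_i)$. This gives
$$|c_\theta(\psi(s_1))-c_\theta(\psi(s_2))|\le CN_i\big(\Lambda h_iu(s)\big)^\nu.\tag{3}$$
Given $s'\in[s,s+1]$, Lemma 2.1 provides such a $\theta$ with $|s+\theta-s'|\le h_i$. By (Ch),
$$c_\tau(\psi(s'))-c_\tau(\psi(s))=\big[c_\tau(\psi(s'))-c_\tau(\psi(s+\theta))\big]+\big[c_\theta(\psi(s+\tau))-c_\theta(\psi(s))\big],$$
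and (3) bounds both brackets.

By the mean value theorem, we can choose $s'$ so that $Df^\tau(\psi(s'))=u(s+\tau)/u(s)$. This ratio is $\asymp1$, and by $(P_i)$ it differs from 1 by at most $C\Lambda h_i$. Hence
$$|c_\tau(\psi(s))|\le C\Lambda\big(h_i+N_ih_i^\nu u(s)^\nu\big)\qquad(s\ge6).\tag{4}$$

For general $s$, choose $m\in[6,N_i+5]$ minimizing $u(s+m)$. Then (4) gives $|c_\tau(\psi(s+m))|\le C\Lambda\omega_i(s)$. Finally, by (Ch) and $(P_i)$,
$$|c_\tau(\psi(s+m))-c_\tau(\psi(s))|\le\sum_{j<m}|c_1(\psi(s+j+\tau))-c_1(\psi(s+j))|\le C\Lambda\,\omega_i(s).$$

**Step 2.** *For suitable $U$ and $\Lambda$, independent of $x$, property $(P_i)$ holds for all $i\ge1$.*

Let $T_i\subset[0,3]$ be the set of $\theta\in\Gamma$ with $|\theta|_\Gamma\le N_i$ and $\operatorname{dist}(\theta,[1,2])\le h_i$. Let $K_i$ be the supremum of $|c_\theta(\psi(s))|$ over $\theta\in T_i$ and $s\ge0$.

By Lemma 2.1, $T_i$ contains at least $1/(3h_i)$ points which are $h_i$-separated. The images of $\psi([s,s+h_i])$ under the corresponding maps $f^\theta$ have disjoint interiors and lie in $\psi([s,s+4])$. Therefore
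$$|\psi(s+h_i)-\psi(s)|\le Ce^{K_i}h_iu(s).$$
So $(P_{i+1})$ holds with $\Lambda=C_1e^{K_i}$, for a constant $C_1\ge1$.

Set $K=3|c_1(p)|+2$ and $\Lambda=C_1e^K$. Take $i_0$ large, as specified below. By (1), we can choose $U$ so small that $|c_\theta|\le K-1$ on $U$ for the finitely many $\theta$ with $|\theta|\le3$ and $|\theta|_\Gamma\le N_{i_0}$. Then $K_i\le K-1$ for $i\le i_0$.

Let $i>i_0$ and suppose that $K_l\le K$ for all $l<i$. Then $(P_l)$ holds for $1\le l\le i$. Any $\theta\in T_i$ can be taken as the term $t_i$ in a sequence of approximations $(t_l)$ of some $t\in[1,2]$, as in Lemma 2.1. By Step 1,
$$|c_\theta(\psi(s))|\le|c_{t_{i_0}}(\psi(s))|+\sum_{l=i_0+1}^i|c_{t_l-t_{l-1}}(\psi(s+t_{l-1}))|\le K-1+C\Lambda\sum_{l>i_0}\omega_l(s).$$
By (2), we may choose $i_0$, before $U$, so that the last term is at most 1. Then $K_i\le K$, and the induction continues.

**Step 3. Conclusion.** Let
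$$M_i(x)=\sup\{|c_\tau(f^t(x))|:\tau\in E_i,\ |t|\le3\}.$$
Let $U'$ be the set of $x$ such that $f^t(x)\in U$ for $|t|\le6$. It is a neighbourhood of $p$. A non-fixed $x\in U'$ equals $\psi(6)$ for a half-orbit as above, so $M_i(x)\le C\omega_i(6)$. For a fixed $x\in U'$, (1) gives $M_i(x)\le Ch_i$. In both cases, $|f^{\tau+t}(x)-f^t(x)|\le Ch_i$ for $\tau\in E_i$ and $|t|\le3$.

As the flow is non-free, each point of $I$ has a compact neighbourhood $V$ which some $f^m$, $m\in\mathbb Z$, sends into such a set $U'$. The identity
$$c_\tau=c_\tau\circ f^m+c_m-c_m\circ f^\tau$$
then gives $M_i\le M_i\circ f^m+Ch_i^\nu$ on $V$. Thus $\sum M_i$ converges uniformly on compact sets. In the two listed cases, $M_i\le Ch_i^\beta$ there.

For $|t|\le2$, we have $|c_{t_i}-c_{t_{i-1}}|\le M_i$. So $c_{t_i}$ converges locally uniformly, $f^t$ is a $C^1$ diffeomorphism, and $|c_t-c_{t_i}|\le\sum_{l>i}M_l$. When $|t|\le h_i$, we can take $t_i=0$, so that $|c_t|\le\sum_{l>i}M_l$. Together with (Ch), this gives all the assertions. ∎

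We now use the averaging of Dorroh [Do] and Hart [Ha], as in [EB]. The map $\phi=\int_0^1f^s\,ds$ is a $C^1$ diffeomorphism of $I$, and
$$\frac d{dt}\,\phi(f^t(x))=f^{t+1}(x)-f^t(x).$$
Hence $\phi$ conjugates $(f^t)$ to the flow of the $C^1$ vector field $(f^1-\mathrm{id})\circ\phi^{-1}$. **This proves the first half of Theorem C.**

It also shows that $(f^t)$ is generated by a continuous vector field $\xi$, with
$$\xi=\frac{f^1-\mathrm{id}}{D\phi},\qquad \partial_tf^t=\xi\circ f^t=\xi\,e^{c_t}.\tag{5}$$

If the maps $f^t$, $|t|\le1$, are $C^r$ and are $C^r$-bounded on compact sets, then $\phi$ and the conjugated field are $C^r$. So the first assertion of Theorem B reduces to this bound.

### 2.3 Regularity in time

In §§2.3 and 2.4, we assume $k>2$. Let $J$ be a compact interval containing a fixed point. Let $\Delta(x)$ be the distance from $x\in J$ to the set of fixed points in $J$.

**Lemma 2.3.** *For $x\in J$, the function $c_\bullet(x):t\mapsto c_t(x)$ satisfies, on $[-4,4]$,*
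$$\|c_\bullet(x)\|_\kappa\le C,\qquad[c_\bullet(x)]_\kappa\le C\Delta(x).$$

*Proof.* At a fixed point, $c_\bullet(x)$ is linear by (1) and continuity. Otherwise, let $a\in J$ be a nearest fixed point. After reversing time if necessary, $y_j=f^j(x)$ tends to $a$. Summing (Ch) along this orbit gives
$$c_t(x)-t\,c_1(a)=\sum_{j\ge0}\big[c_1(y_j)-c_1(f^t(y_j))\big].\tag{6}$$

Suppose that $\|c_\bullet(y)\|_\rho\le C$ for all $y\in J$, with $1\le\rho<\kappa$. This holds for $\rho=1$ by Proposition 2.2. Put $\rho'=\min(\rho+1,\kappa)$. The $j$-th term of (6) vanishes at $t=0$. By (5), its derivative in $t$ is
$$-\xi(y_j)\;Dc_1(f^t(y_j))\;e^{c_t(y_j)}.$$
The last two factors are bounded in the norm $\|\cdot\|_{\rho'-1}$, as functions of $t$. Moreover, by (5),
$$\sum_j|\xi(y_j)|\le C\sum_j|y_{j+1}-y_j|=C\Delta(x).$$
So the right side of (6) has $\rho'$-norm at most $C\Delta(x)$. After finitely many steps we reach $\rho'=\kappa$. The linear term has zero $\kappa$-seminorm, since $\kappa>1$. ∎

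In particular, the derivative $(e^{c_t}-1)/t$ of $(f^t-\mathrm{id})/t$ converges locally uniformly as $t\to0$. So $\xi$ is $C^1$ and
$$D\xi=\partial_tc_t|_{t=0}.\tag{7}$$

### 2.4 Control on $\{f^t,\ t\in\Gamma\}$

**Proposition 2.4.** *For every compact interval $J$, we have $\|c_\tau\|_{\kappa,J}\le C|\tau|_\Gamma$ for all $\tau\in\Gamma\cap[-3,3]$.*

The idea is that the norm is almost subadditive for small times, and that any word can be bracketed so that most additions involve small times.

Given a finite family of real numbers, a *merge* replaces two of them, $s$ and $t$, by $s+t$. It charges $|t|$ to each original number contained in $s$, and $|s|$ to each one contained in $t$.

**Lemma 2.5.** *A finite family in $[-1,1]$ whose sum lies in $[-3,3]$ can be merged into one number in such a way that each original number is charged at most 9.*

*Proof.* We proceed in rounds. At the start of round $i\ge0$, all numbers have absolute value at most $h_i$. Call a number *large* if its absolute value exceeds $h_i/2$.

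First merge large numbers of opposite signs in pairs, for as long as possible. The results are not large, and the charges are at most $h_i$. The remaining large numbers all have the same sign, say positive.

Take each of these in turn, and merge negative numbers into it one by one until it is no longer large. It stays positive, so the numbers it absorbs have total absolute value at most $h_i$. Each original number takes part in at most one such chain, and is charged at most $2h_i$ in it.

If the negative numbers run out, all numbers are nonnegative. We then merge them in any order, for a charge of at most 3, and stop. Otherwise we go to the next round.

The process ends, because a nonzero number eventually becomes large and zeros merge for free. The total charge is at most $3\sum h_i+3=9$. ∎

*Proof of Proposition 2.4.* Write $\kappa=m+\theta$, with $\theta\in(0,1]$ and $m\ge1$. Let $s,t\in\Gamma$ and $T\ge0$ satisfy $T+|s|\le9$ and $T+|t|\le9$. Put $F=c_s$, with norms taken on $J_{T+|t|}$, and $L=c_t$, with norms taken on $J_T$.

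By Faà di Bruno's formula, $D^m(F\circ f^t)$ is the sum of $(D^mF\circ f^t)e^{mL}$ and of constant multiples of terms
$$(D^jF\circ f^t)\,e^{jL}\prod_lD^{j_l}L,\qquad1\le j<m,\quad j_l\ge1,\quad j+\sum_l j_l=m.$$
As $\|L\|_0$ is bounded, it follows that $[F\circ f^t]_\kappa$ is at most $e^{\kappa\|L\|_0}[F]_\kappa$ plus finitely many terms
$$C\|F\|_{\rho_0}\|L\|_{\rho_1}\cdots\|L\|_{\rho_n},\qquad n\ge1,\quad\rho_0+\dots+\rho_n=\kappa.$$
By (H), with $\lambda=\rho_0/\kappa$, each such term is at most
$$C\big(\|F\|_\kappa\|L\|_0\big)^\lambda\big(\|F\|_0\|L\|_\kappa\big)^{1-\lambda}\le C\big(\|F\|_\kappa\|L\|_0+\|F\|_0\|L\|_\kappa\big).$$
Proposition 2.2 and (Ch) give $\|L\|_0\le C|t|$ and $\|F\|_0\le C|s|$. So for some constant $C_2$,
$$\|c_{s+t}\|_{\kappa,J_T}\le e^{C_2|t|}\|c_s\|_{\kappa,J_{T+|t|}}+e^{C_2|s|}\|c_t\|_{\kappa,J_T}.$$
Therefore $W(t,T)=e^{C_2T}\|c_t\|_{\kappa,J_T}$, which increases with $T$, satisfies
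$$W(s+t,T)\le W(s,T+|t|)+W(t,T+|s|).$$
Apply Lemma 2.5 to the letters $g$ of a shortest word for $\tau$, and undo the merges one at a time. This yields $W(\tau,0)\le\sum_gW(g,9)\le C|\tau|_\Gamma$. ∎

### 2.5 Proof of Theorem B

Let $\alpha\in\mathcal D(\sigma)$ and $|t|\le1$. We work on a compact interval $J$ containing a fixed point. All constants are independent of $t$.

#### 2.5.1 Case $k\le2$

Here $r-1=\beta/(1+\sigma)\in(0,\kappa)$, with $\beta=\kappa-\sigma(1-\kappa)$. If $k<2$, the assumption $r>1$ means $\sigma<\sigma_*$, so (S) holds and Proposition 2.2 applies.

The derivatives $Df^s$, $|s|\le3$, are bounded on $J$. Ordering the letters as in §2.1 and using (Ch), we get $\|c_{t_i}\|_\kappa\le CN_i$. Hence $F_i=c_{t_i}-c_{t_{i-1}}$ satisfies
$$\|F_i\|_0\le Ch_i^\beta,\qquad\|F_i\|_\kappa\le Ch_i^{-\sigma}.$$
Lemma 1.2, with $\ell_i=h_i^{1+\sigma}$, bounds $c_t=c_{t_0}+\sum F_i$ in $C^{r-1}$.

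#### 2.5.2 Case $k>2$

For $b\in\{0,1\}$, put
$$\rho=\frac{\kappa(\kappa-b)}{\kappa+\sigma},\qquad\ell_i=h_i^{1+\sigma/\kappa},\qquad\text{so that}\quad\ell_i^\rho=h_i^{\kappa-b}.$$
We have $\rho=r-1$ for $b=0$, and $\rho=\gamma-1$ for $b=1$. By (7), it suffices to show that $\partial_t^bc_t$ is $C^\rho$, with bounded norm.

Fix an integer $n\ge\kappa$. For each $i$, Lemma 2.1 provides $n+1$ nodes in $\Gamma$, of length at most $Ch_i^{-\sigma}$, within $h_i/(3n)$ of the points $t+lh_i/n$, $0\le l\le n$. Let $\Pi_i(\cdot,x)$ be the polynomial of degree at most $n$ which interpolates $c_\bullet(x)$ at these nodes.

The nodes are $h_i/(3n)$-separated and lie within $2h_i$ of $t$. So Lemma 2.3 and Taylor's formula give $\partial_t^b\Pi_i(t,x)\to\partial_t^bc_t(x)$. Thus
$$\partial_t^bc_t=\partial_t^b\Pi_0(t,\cdot)+\sum_{i\ge0}F_i,\qquad F_i=\partial_t^b(\Pi_{i+1}-\Pi_i)(t,\cdot),$$
and the first term is bounded in $C^\kappa$. We can write $F_i=h_i^{-b}Q_i$, where
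$$Q_i(x)=\int c_\tau(x)\,d\mu_i(\tau).$$
Here $\mu_i$ is a signed measure of bounded total variation. It is carried by the nodes of levels $i$ and $i+1$, and it annihilates polynomials of degree at most $n$. Lemma 2.3 and Proposition 2.4 give respectively
$$|Q_i(x)|\le C\Delta(x)h_i^\kappa,\qquad\|Q_i\|_\kappa\le Ch_i^{-\sigma}=Ch_i^\kappa\ell_i^{-\kappa}.\tag{8}$$
Hence $\|F_i\|_0\le C\ell_i^\rho$ and $\|F_i\|_\kappa\le C\ell_i^{\rho-\kappa}$. If $\rho\notin\mathbb N$, Lemma 1.2 concludes the proof.

#### 2.5.3 Integral exponents

Let $\rho$ now be an integer, so that $1\le\rho<\kappa$. By (H), the series $\sum F_i$ converges in $C^{\rho-1}$ and each $D^\rho F_i$ is bounded. We must show that $\sum|D^\rho F_i|$ converges uniformly on $J$.

Fix $x\in J$ and put
$$y_i=|\xi(x)|\,h_i/\ell_i=|\xi(x)|\,2^{i\sigma/\kappa}.$$
For $i$ large, let $V\subset J$ be an interval of length $\ell_i$ containing $x$. Rescale $V$ to unit length and apply (H) and (8). This gives
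$$|D^\rho F_i(x)|\le C\big(h_i^{-\kappa}\|Q_i\|_{0,V}\big)^{1-\rho/\kappa}\le C\big(\Delta(x)+\ell_i\big)^{1-\rho/\kappa}.\tag{9}$$
Since $\mu_i$ annihilates constants, (Ch) gives
$$Q_i(f^s(x'))=\int c_{\tau+s}(x')\,d\mu_i(\tau)\qquad(x'\in J,\ |s|\le1).\tag{10}$$

*Suppose $y_i\ge1$.* By (10) and Lemma 2.3, the function $s\mapsto Q_i(f^s(x))$ has supremum norm at most $Ch_i^\kappa$ and bounded $\kappa$-norm. By (H), its derivatives of order at most $\rho$ are $O(h_i^{\kappa-\rho})$.

The map $s\mapsto(f^s(x)-x)/\xi(x)$ has derivative $e^{c_s(x)}$. So its inverse has bounded derivatives at 0 up to order $\rho$. Hence $|D^\rho Q_i(x)|\le Ch_i^{\kappa-\rho}|\xi(x)|^{-\rho}$, that is,
$$|D^\rho F_i(x)|\le Cy_i^{-\rho}.\tag{11}$$

*Suppose $y_i\le1$.* Let $H=h_i(y_i+h_i)^{-1/2}\in[h_i/\sqrt2,1]$. Let $\chi_H(s)=H^{-1}\chi(s/H)$, where $\chi$ is a smooth probability density supported in $[-1,1]$.

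For $x'\in V$, Lemma 2.3 shows that $\tau\mapsto\int c_{\tau+s}(x')\chi_H(s)\,ds$ has $(n+1)$-th derivative $O(H^{\kappa-n-1})$. Integrating against $\mu_i$ and using (10), we get
$$\Big|\int Q_i(f^s(x'))\chi_H(s)\,ds\Big|\le Ch_i^{n+1}H^{\kappa-n-1}\le Ch_i^\kappa\,\frac{h_i}H .$$
On the other hand, (8) on $J_1$ and (H) give $|DQ_i|\le Ch_i^\kappa/\ell_i$. Also $|\xi(x')|\le|\xi(x)|+C\ell_i$. So for $|s|\le H$,
$$|Q_i(f^s(x'))-Q_i(x')|\le Ch_i^\kappa\,(y_i+h_i)\frac H{h_i}.$$
Together these give $\|Q_i\|_{0,V}\le Ch_i^\kappa(y_i+h_i)^{1/2}$. The first inequality of (9) then yields
$$|D^\rho F_i(x)|\le C(y_i+h_i)^{(1-\rho/\kappa)/2}.\tag{12}$$

Take the geometric mean of (9) with (11) or (12). For some $\delta>0$, we obtain
$$|D^\rho F_i(x)|\le C\big(\Delta(x)+\ell_i\big)^\delta\big(\min(y_i,y_i^{-1})+h_i\big)^\delta.$$
The sequence $(y_i)$ is geometric or zero, so the last factor has a sum bounded independently of $x$. Thus
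$$\sum_{i\ge i_0}|D^\rho F_i(x)|\le C\big(\Delta(x)+\ell_{i_0}\big)^\delta.$$
This is small when $\Delta(x)$ is small and $i_0$ is large. On a set $\{\Delta\ge\eta\}$ with $\eta>0$, the function $|\xi|$ is bounded below, so (11) gives a uniformly geometric tail. The convergence is therefore uniform, and Theorem B is proved. ∎

## 3 Proofs of Theorem A and of the second half of Theorem C

### 3.1 Overview

We conjugate a smooth contracting flow by an oscillation of frequency $q$ in the time coordinate. The maps $f^{\alpha_j}$ detect this oscillation only through the small factor $\varepsilon(q)$, whereas a typical $f^t$ detects it in full. Where the flow has small speed $u$, the wavelength in space is $u/q$, and derivatives are amplified.

The oscillation must also be switched on and off. For $k\ge2$ we do this in a fast region. For $k<2$ we do it gradually in the slow region. This accounts for the two formulae for $r$.

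### 3.2 The initial vector field

For $n\ge3$, let $B_n=[4^{-n},2\cdot4^{-n}]$, let $S_n$ be its middle third, and let $v_n=2^{-n^2}$. Let $w_*$ equal $v_n$ on $B_n$ and $v_3$ to the right of $B_3$, with $w_*(0)=0$. Across the gaps, interpolate with affine copies of a fixed smooth monotone step function.

Let $\zeta_n$ be affine copies of a fixed bump function with values in $[0,1]$, supported in the interior of $B_n$ and equal to 1 on $S_n$. Given numbers $u_n\in(0,v_n]$, put
$$w=w_*-\sum_n(v_n-u_n)\zeta_n.$$
This function is smooth and flat at 0, and each of its derivatives is bounded independently of $(u_n)$. We have $w\ge u_n$ on $B_n$ and $w=u_n$ on $S_n$.

Let $(f_0^t)$ be the flow of $-w$, and let $\psi(s)=f_0^s(1)$. The flow takes time more than 2 to cross each gap. With constants independent of $(u_n)$, we have, for $|t|\le3$ and $j\ge1$,
$$w\circ f_0^t\asymp w,\qquad|\psi^{(j)}|\le C_j\,w\circ\psi,\qquad|D^j\psi^{-1}|\le C_jw^{-j}.\tag{13}$$
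These follow from $\psi'=-w\circ\psi$ and $D\psi^{-1}=-1/w$.

### 3.3 Turning rational approximations into flows

Assume $\alpha\notin\mathcal D(\sigma)$. Then $q^\sigma\varepsilon(q)$ is arbitrarily small for some arbitrarily large $q$. For each $n$, we shall choose $a>0$, then $\theta>0$, then such an integer $q=q_n$. We define $u=u_n$, a number $v$, and a smooth cutoff $\chi$ depending only on $n$, as follows.

- If $k\ge2$, let $u=\theta q^{-\sigma/\kappa}$ and $v=v_n$. The function $\chi$ is supported in the interior of $B_n$ and equals 1 near $\operatorname{supp}\zeta_n$.
- If $k<2$, let $u=v=\theta q^{-\sigma}$. The function $\chi$ is supported in the interior of $S_n$ and equals 1 on the middle third of $S_n$.

In both cases $w=v$ on $\operatorname{supp}D\chi$. On the middle third $S_n'$ of $S_n$, we have $w=u$ and $\chi=1$. Set
$$A=a\,q^{-k}v^{\kappa-1},\qquad\delta_n(s)=A\,\chi(\psi(s))\sin2\pi qs.$$
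We have $Aq\to0$ as $q\to\infty$. For $k<2$, this is because $Aq=a\theta^{\kappa-1}q^{-(r-1)(1+\sigma)}$. We take $q$ so large that $u\le v_n$, $A\le\frac14$ and $|\delta_n'|\le\frac12$. Then $\Phi=\mathrm{id}+\sum\delta_n$ is a diffeomorphism of $\mathbb R$. With $T_t$ the translation by $t$, define
$$f^t=\psi\circ\Phi^{-1}\circ T_t\circ\Phi\circ\psi^{-1},\qquad f^t(0)=0.$$
This is a contracting flow, smooth on $(0,+\infty)$.

For $t\in[0,1]$, we have $f^t-f_0^t=\sum_nF_n$. Here $F_n$ is smooth, involves only $\delta_n$, and is supported in $\bigcup_{0\le t'\le1}f_0^{-t'}(B_n)$. These supports are disjoint.

Below, constants may depend on $n$, but not on $t$, $a$, $\theta$, $q$ or the choices made for other values of $n$.

**Lemma 3.1.** $\ \|F_n\|_k\le Ca\big(1+\|qt\|\,v^{\kappa-1}u^{-\kappa}\big)$.

*Proof.* Write $X=O_q(E)$ if $|X^{(j)}(s)|\le C_jE(s)q^j$ for all $j\ge0$. The function $g(s)=\delta_n(s)-\delta_n(s+t)$ equals
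$$A\chi(\psi(s))\big[\sin2\pi qs-\sin2\pi q(s+t)\big]+A\big[\chi(\psi(s))-\chi(\psi(s+t))\big]\sin2\pi q(s+t).$$
Let $\mathbf 1(s)$ equal 1 if $\psi([s,s+1])$ meets $\operatorname{supp}D\chi$, and 0 otherwise. Where $\mathbf 1(s)=1$, we have $w(\psi(s))\asymp v$. So by (13),
$$g=O_q(E),\qquad E=A\big(\|qt\|+v\mathbf 1\big).$$

Write $\Phi^{-1}(\Phi(s)+t)=s+t+z(s)$. Since $\Phi(s)+t=\Phi(s+t)+g(s)$,
$$z(s)=g(s)\int_0^1(\Phi^{-1})'\big(\Phi(s+t)+\lambda g(s)\big)\,d\lambda.\tag{14}$$
As $\delta_n=O_q(1/q)$, the integral is $O_q(1)$, and so $z=O_q(E)$. Next, by (13),
$$F_n(\psi(s))=z(s)\int_0^1\psi'\big(s+t+\lambda z(s)\big)\,d\lambda=O_q(E\cdot w\circ\psi).$$
Composing with $\psi^{-1}$ and using (13) again, we get
$$|D^jF_n|\le C_jEw\,(q/w)^j\le C_jK\,(w/q)^{k-j}.$$
Here $K$ is the supremum of $Eq^kw^{-\kappa}$ on the support of $F_n$. Since $w\ge u/C$ there,
$$K\le CAq^k\big(\|qt\|u^{-\kappa}+v^{1-\kappa}\big)=Ca\big(\|qt\|v^{\kappa-1}u^{-\kappa}+1\big).$$
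This settles the case $k\in\mathbb N$.

Otherwise, let $m=\lfloor k\rfloor$ and $\ell=w/q$, which is a Lipschitz function. Take $x,y$ with $\ell(x)\ge\ell(y)$. If $|x-y|$ is less than a small fixed multiple of $\ell(x)$, then $\ell\asymp\ell(x)$ between $x$ and $y$, and we use the bound on $D^{m+1}F_n$. If not, we use the bound on $D^mF_n$ at both points. Either way, $|D^mF_n(x)-D^mF_n(y)|\le CK|x-y|^{k-m}$. ∎

**Lemma 3.2.** *For $q$ large and all $t\in[0,1]$,*
$$[f^t]_{r,S_n'}\ge Aq^ru^{1-r}\|qt\|.$$
*If $k>2$, the generator $\xi$ of $(f^t)$ satisfies $[\xi]_{\gamma,S_n'}\ge Aq^{1+\gamma}u^{1-\gamma}$.*

*Proof.* A function $F$ of period $P$ has oscillation at most $P^\rho[F]_\rho$, because each of its derivatives vanishes somewhere in every period.

On $S_n'$, the map $\psi^{-1}$ is affine with slope $-1/u$. For $q$ large, on the middle half of $S_n'$ we have
$$f^t(x)-x=-ut-u\,z(\psi^{-1}(x)),$$
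which has period $u/q$. There, $g$ is a sinusoid of amplitude $2A|\sin\pi qt|\ge4A\|qt\|$, and $z/g\ge\frac12$ by (14). So $f^t-\mathrm{id}$ has oscillation at least $uA\|qt\|$. This gives the first bound.

Next, $\xi=-w/(\Phi'\circ\psi^{-1})$. On $S_n'$, this equals $-u/(1+2\pi Aq\cos2\pi qs)$ with $s=\psi^{-1}(x)$. Its oscillation is at least $uAq$, which gives the second bound. ∎

*Proof of Theorem A.* The definitions of $r$ and $\gamma$ make the powers of $q$ cancel:
$$Aq^ru^{1-r}=\begin{cases}a\,v_n^{\kappa-1}\theta^{1-r}&(k\ge2),\\ a\,\theta^{-1/(1+\sigma)}&(k<2),\end{cases}\qquad Aq^{1+\gamma}u^{1-\gamma}=a\,v_n^{\kappa-1}\theta^{1-\gamma}\quad(k>2).$$
We now make the three choices.

1. Choose $a$ so that $2Ca\le2^{-n}$, where $C$ is the constant of Lemma 3.1.
2. Choose $\theta$ so small that the quantities just displayed exceed $n^3$.
3. Choose $q$ large, with $\varepsilon(q)v^{\kappa-1}u^{-\kappa}\le1$. This is possible because $v^{\kappa-1}u^{-\kappa}$ equals $q^\sigma$ times a constant depending only on $n$ and $\theta$.

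For $t=1,\alpha_1,\dots,\alpha_d$, Lemma 3.1 gives $\|F_n\|_k\le2^{-n}$. So $f^t$ is $C^k$ on $\mathbb R_+$ with $Df^t(0)=1$, and we have a $(k,\alpha)$-flow.

By the Borel–Cantelli lemma, almost every $t\in[0,1]$ satisfies $\|q_nt\|\ge n^{-2}$ for large $n$. For these $t$, Lemma 3.2 gives $[f^t]_{r,S_n'}\ge n$, so $f^t$ is not $C^r$ near 0. Composing with powers of $f^1$ extends this to almost every real $t$.

Finally, let $k>2$. The $C^1$ norm of $\xi+w$ on $B_n$ is at most $CAq^2=Cav_n^{\kappa-1}q^{2-k}$, which is at most $2^{-n}$ for $q$ large. So $\xi$ is $C^1$. By Lemma 3.2, it is not $C^\gamma$. ∎

### 3.4 Superposing frequencies

Let $1<k<2$ and assume that (S) fails.

**Choice of the frequencies.** Put $m_j=\max_{2^j\le q<2^{j+1}}q^{-\sigma_*}/\varepsilon(q)$. Since
$$\Psi(2^i)\le\sum_{j\le i}2^{(j+1)\sigma_*}m_j,$$
we have $\sum_j\min(1,m_j)=\infty$. (If $\alpha\in\mathbb Q^d$, then $m_j=\infty$ for all large $j$.) Discard the $j$ with $m_j<j^{-2}$, and keep only those of a suitable parity. We obtain integers $q_l$ and numbers $b_l$ such that
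$$q_{l+1}\ge2q_l,\qquad(\log_2q_l)^{-2}\le b_l\le1,\qquad\sum_l b_l=\infty,\qquad\varepsilon(q_l)\le q_l^{-\sigma_*}/b_l .$$

**The blocks.** For each $n$, choose $X_n\ge n^2$, with $X_{n+1}\ge X_n+1$ and $6X_n^{1-1/\kappa}<|S_n|$. Then choose a block of consecutive indices $l_1\le l\le l_2$ whose sum $\Sigma=\sum b_l$ lies in $[X_n,X_n+1]$. We can take $l_1$ arbitrarily large, and we take it beyond the previous block. For $l$ in the block, set
$$a_l=b_l/\Sigma,\qquad\lambda_l=\Sigma^{-1/\kappa}b_l,\qquad w_l=\Sigma^{-1/\kappa}q_l^{-\sigma_*},\qquad\ell_l=w_l/q_l.$$
Since $(1+\sigma_*)\kappa=\sigma_*$, we have
$$\sum_l a_l=1,\qquad\varepsilon(q_l)\le w_l/\lambda_l,\qquad a_lw_l/\lambda_l=\ell_l^{\kappa}.\tag{15}$$

Let $V_{l_1-1}=S_n'$ be the middle third of $S_n$, and let $V_l$ be the closed $2\lambda_l$-neighbourhood of $V_{l-1}$. These intervals lie in $S_n$, because $\sum\lambda_l=\Sigma^{1-1/\kappa}$. Choose smooth cutoffs $\chi_l$ and $\eta_l$, with values in $[0,1]$ and $j$-th derivatives $O(\lambda_l^{-j})$, such that:

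- $\chi_l=1$ on $V_{l-1}$;
- $\eta_l=1$ on $\operatorname{supp}\chi_l$;
- $\operatorname{supp}\eta_l\subset V_l$.

Take $u_n=w_{l_2}$ in §3.2, and add $\sum_lw_l\eta_l$ to $w$. The $C^2$ norm of this addition is at most
$$C\Sigma^{1/\kappa}\sum_{l\ge l_1}q_l^{-\sigma_*}(\log_2q_l)^4,$$
which is at most $2^{-n}$ for $l_1$ large. So the new function $w$ is $C^2$, with $Dw(0)=0$. We keep the notations $f_0^t$ and $\psi$ for the new flow. With constants now independent of $n$,
$$w\ge w_l\ \text{ on }\operatorname{supp}\chi_l,\qquad w\le u_n+\sum_{l'\ge l}w_{l'}\le Cw_l\ \text{ on }\operatorname{supp}D\chi_l.\tag{16}$$

**The flow.** Let $x_n$ be the centre of $S_n$. For $l$ in the $n$-th block, put
$$G_l(x)=a_l\,\chi_l(x)\cos2\pi q_l\big(\psi^{-1}(x)-\psi^{-1}(x_n)\big).$$
Let $G$ be the sum of the $G_l$ over all blocks. Then $|G|\le1$, so $\varphi(x)=\int_0^xe^G$ is a bi-Lipschitz homeomorphism of $\mathbb R_+$, smooth on $(0,+\infty)$. The contracting flow $f^t=\varphi\circ f_0^t\circ\varphi^{-1}$ satisfies
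$$c_t\circ\varphi=\log Df_0^t+G\circ f_0^t-G\qquad\text{on }(0,+\infty).\tag{17}$$

**The times in $\Gamma$ are $C^k$.** Let $t\in\{1,\alpha_1,\dots,\alpha_d\}$ and $F_l=G_l\circ f_0^t-G_l$. Split $F_l$ into two terms, as we did for $g$ in Lemma 3.1. In the first, the difference of cosines is $O(\varepsilon(q_l))$. In the second, (16) gives
$$|\chi_l\circ f_0^t-\chi_l|\le\|wD\chi_l\|_0\le Cw_l/\lambda_l.$$
By (15), $\|F_l\|_0\le C\ell_l^\kappa$.

Differentiating a trigonometric factor multiplies these bounds by $Cq_l/w\le C/\ell_l$. Differentiating a cutoff gives a term bounded by $Ca_l/\lambda_l=C\ell_l^\kappa/w_l$. Hence $\|DF_l\|_0\le C\ell_l^{\kappa-1}$.

The numbers $\ell_l$ decrease geometrically along the union of the blocks. By Lemma 1.2, $G\circ f_0^t-G$ is $\kappa$-Hölder up to 0. By (17), so is $c_t$. Thus $(f^t)$ is a $(k,\alpha)$-flow.

**Almost no time is $C^1$.** For $l_1$ large and $t\in[0,1]$, the point $f_0^t(x_n)$ stays in $S_n'$. So
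$$G(f_0^t(x_n))-G(x_n)=-1+\sum_{l=l_1}^{l_2}a_l\cos2\pi q_lt.$$
The last sum has squared $L^2([0,1])$ norm $\frac12\sum a_l^2\le1/\Sigma\le n^{-2}$. It therefore tends to 0 for almost every $t$ as $n\to\infty$. For such $t$, (17) gives $c_t(\varphi(x_n))\to-1$.

On the other hand, $G$ vanishes on the gaps, so $c_t(\varphi(4^{-n}))\to0$. Hence $Df^t$ has no limit at 0. Composing with powers of $f^1$ extends this to almost every real $t$, and Theorem C is proved. ∎

## References

[Ba] W. Banaszczyk, *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. 296 (1993), 625–635.

[DKN] B. Deroin, V. Kleptsyn, A. Navas, *Sur la dynamique unidimensionnelle en régularité intermédiaire*, Acta Math. 199 (2007).

[Do] J. R. Dorroh, *Local groups of differentiable transformations*, Math. Ann. 192 (1971).

[Ey] H. Eynard, *On the centralizer of diffeomorphisms of the half-line*, Comment. Math. Helv. 86 (2011), 415–435.

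[EB] H. Eynard-Bontemps, *Smooth times of a flow in dimension 1*, arXiv:1905.07582.

[EN] H. Eynard-Bontemps, A. Navas, *How (not) to prove (un)distortion for diffeomorphisms of one-manifolds*, arXiv:2607.04001.

[FK] B. Fayad, K. Khanin, *Smooth linearization of commuting circle diffeomorphisms*, Ann. of Math. 170 (2009).

[Ha] D. Hart, *On the smoothness of generators*, Topology 22 (1983).

[He] M. R. Herman, *Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations*, Publ. Math. IHÉS 49 (1979).

[Hö] L. Hörmander, *The boundary problems of physical geodesy*, Arch. Rational Mech. Anal. 62 (1976).

[KO] Y. Katznelson, D. Ornstein, *The differentiability of the conjugation of certain diffeomorphisms of the circle*, Ergodic Theory Dynam. Systems 9 (1989).

[Ko] N. Kopell, *Commuting diffeomorphisms*, Proc. Sympos. Pure Math. 14 (1970).

[Se] F. Sergeraert, *Feuilletages et difféomorphismes infiniment tangents à l'identité*, Invent. Math. 39 (1977).

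[Sz] G. Szekeres, *Regular iteration of real and complex functions*, Acta Math. 100 (1958).

[Yo] J.-C. Yoccoz, *Conjugaison différentiable des difféomorphismes du cercle dont le nombre de rotation vérifie une condition diophantienne*, Ann. Sci. École Norm. Sup. 17 (1984).
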